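# Sharp Bounds for Staggered Adoption under Hidden Time-Varying Confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthetic control estimators for staggered adoption are usually justified by an autoregression, in which the confounder is observed, or by a factor model, in which it is hidden but constant. We determine what can be learned when the confounder is hidden and changes over time. Its dimension, its dynamics and its effect on adoption are unrestricted, apart from overlap and a weak form of the usual rank condition on past outcomes. We characterize the sharp identified set, jointly for all cohorts and horizons, as the solution of a dynamic information design problem. No sensitivity parameter is involved. For distributions of finite rank, a backward recursion gives the set up to closure, and finite-state models with complete proxies fill it densely. We then bound the bias of a perfectly fitting synthetic control by identified quantities. When the data follow a factor model with logit adoption, $L$ baseline periods and $2K$ follow-up periods, the whole set has width of order $1/L+1/K$, and this order is exact.

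## 1 Introduction

Governments choose when to adopt a policy, and they usually know more than the analyst does. A legislature may respond to a fiscal position that drifts over time and shows up in spending data only with noise. Comparisons of adopters with non-adopters are then confounded by something that is neither measured nor fixed.

Ben-Michael, Feller and Rothstein (2019), henceforth BFR, extend the synthetic control method (SCM) of Abadie, Diamond and Hainmueller (2010) to staggered adoption. They bound its error under an autoregressive model and under a linear factor model, and argue that the analyst need not choose between the two. But a drifting hidden confounder belongs to neither model, and the constants in both bounds are unknown. This leaves a basic question open. If we do not choose a model, what do pre-treatment outcomes tell us about the counterfactual?

We answer this question for a nonparametric hidden-state model that contains both cases and the ground between them. Our main results, Theorems 1 and 2, give the sharp identified set. The idea is that a function of future data that cannot be forecast from past outcomes cannot be forecast from the hidden state either. This ties the hidden adoption hazard to a forecast of the donors' future outcomes. What remains unknown is how much information goes into that forecast at each date, and the identified set is traced out by varying this information.

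We then make the set explicit. Theorem 3 bounds the bias of SCM at every horizon. Proposition 1 gives closed-form sharp bounds for binary autoregressions. Theorem 4 shows that, under a factor model, allowing for hidden dynamics costs little in a long panel. Theorem 5 provides confidence sets for discrete outcomes.

**Related work.** Arkhangelsky and Hirshberg (2023) and Zhang (2026) allow selection on past outcomes and on hidden heterogeneity that is constant over time. Proxy methods obtain point identification from completeness together with further conditional independence among measurements (Miao et al., 2018; Deaner, 2018; Imbens et al., 2021; Ying et al., 2023). The closest recent paper, Ishimaru (2026), treats a single adoption date and requires three blocks of outcomes that are independent given the confounder. We separate only the past from the future, and allow any number of adoption dates.

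Ghassami et al. (2023) bound the effect of a one-time treatment with a single proxy, assuming a latent bridge function in place of completeness. Manski and Pepper (2018) and Rambachan and Roth (2023) bound panel effects using a constant chosen by the analyst. Angrist and Pischke (2009) and Ding and Li (2019) bracket effects between two estimators when one of two models holds. To our knowledge, the sharp set under an unrestricted evolving confounder has not been characterized.

We borrow several ideas. Sequential weighting goes back to Robins (1986). Our bridges are related to those of Cui et al. (2024) and to the future-dependent functions of Uehara et al. (2022), but we impose no exclusion restriction on them. One extreme of our set is selection on the outcome itself (d'Haultfœuille, 2010; Park et al., 2024), which plays the role of the reverse regression in Klepper and Leamer (1984). The optimization over information follows Kamenica and Gentzkow (2011), Rayo and Segal (2010) and Bergemann and Morris (2016). Bergemann et al. (2022) use it for counterfactuals in games. Our recursion resembles that of Abreu et al. (1990) and the cone description of hidden Markov models in Heller (1965).

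**Motivating example: A persistent binary outcome.** Suppose that among donors the outcome equals one with probability 0.5 and follows a Markov chain that repeats its last value with probability 0.9. Among adopters, 70% have outcome one just before adoption. For the adopters' untreated mean in the next period, a perfectly fitting synthetic control gives 0.66 and difference-in-differences gives 0.70. Without assumptions, any value in $[0,1]$ is possible. Under our model the sharp set is $[0.66,\,0.75]$, however many hidden states there are. Five periods later it is about $[0.55,\,0.58]$.

**Paper roadmap.** Section 2 states the model. Section 3 characterizes the identified set, Section 4 gives explicit bounds, and Section 5 treats inference. Section 6 discusses limitations. All proofs are in the appendix.

## 2 Preliminaries

### 2.1 Setup and notation

Units are independent draws from a population and are observed in periods $1-L,\dots,T$. A unit adopts at $G\in\{1,\dots,T,\infty\}$ and then stays treated. Let $\pi_g=P(G=g)$, and let $Y_t$ be the potential outcome under no treatment.

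**Assumption 1 (No anticipation).** The outcome observed in any period $t<G$ is $Y_t$.

Write $X_t=(Y_{1-L},\dots,Y_{t-1})$ for the history. A unit is *at risk* at $t$ if $G\ge t$. Its *remaining record* is
$$Z_t=\dagger\ \text{ if } G=t,\qquad Z_t=(Y_t,Z_{t+1})\ \text{ if } G>t,$$
where $\dagger$ marks adoption and $Z_{T+1}$ is empty. The untreated data are $O=(X_1,Z_1)$, with law $P$. We write $E_\infty$ for expectation given $G=\infty$.

### 2.2 Estimands

For $\pi_g>0$ and $g+k\le T$, let
$$\theta_{gk}=E[Y_{g+k}\mid G=g].$$
The average effect on the treated at event time $k$, $\mathrm{ATT}_k$, is an observed mean minus a known average of the $\theta_{gk}$. Treated outcomes are unrestricted, so they carry no information about $\theta=(\theta_{gk})$. Let $\Theta(P)$ be the set of vectors $\theta$ generated by models that satisfy Assumptions 1–3 and reproduce $P$.

### 2.3 Restrictions on the data generating process

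**Assumption 2 (Hidden state).** There are states $S_t$, with values in standard Borel spaces, such that:

(a) given $(X_t,S_1,\dots,S_t)$, the law of $(Y_t,S_{t+1})$ depends only on $S_t$;

(b) given all states and untreated outcomes, a unit at risk at $t$ adopts with probability $h_t(S_t)<1$.

This says little by itself. The state may contain everything the decision maker knows, including advance knowledge of future outcomes. The content lies in the next assumption. Let $\mathcal N_t$ be the set of integrable functions $n(Z_t)$ with $E[n(Z_t)\mid X_t,G\ge t]=0$. We call these *null functions*. They are determined by $P$.

**Assumption 3 (Relevance).** $E[n(Z_t)\mid S_t,G\ge t]=0$ for every $t$ and every $n\in\mathcal N_t$.

Call a model *complete* if, in each risk set, no nonzero integrable function of $S_t$ has mean zero given $X_t$. Completeness is the nonparametric form of the rank condition in BFR's factor model. It implies Assumption 3: apply it to the function $E[n\mid S_t,G\ge t]$.

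The following models are complete.

1. Any autoregression with adoption driven by past outcomes, taking $S_t=X_t$.
2. The factor model $Y_t=\phi\cdot\mu_t+\varepsilon_t$ with adoption driven by $\phi$ and baseline factors of full rank, taking $S_t=\phi$.
3. The model $Y_t=Y_t^*+\varepsilon_t$, where $Y^*$ is an arbitrary process and adoption is driven by its past, taking $S_t=(Y^*_s)_{s<t}$.

In the last two, we take the noise to be independent over time and independent of the signal and of $G$, with nonvanishing characteristic function. Completeness then follows by taking Fourier transforms.

### 2.4 The Synthetic Control Method

Fix a donor pool $\mathcal D$, such as $\{G>g\}$ or $\{G=\infty\}$. Donor weights that depend on $X_g$ and reproduce cohort $g$'s distribution of $X_g$ give
$$\theta^{\rm scm}_{gk}=E\big[\,E[Y_{g+k}\mid X_g,\mathcal D]\ \big|\ G=g\big].$$
If the inner regression is affine, reproducing the mean of $X_g$ gives the same value. Thus $\theta^{\rm scm}_{gk}$ is the population value of a synthetic control with perfect fit.

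## 3 The identified set under staggered adoption

### 3.1 Calibrated odds

An *odds process* is a joint law for $O\sim P$ and variables $o_t\in[0,\infty)$, $t\le\min(G,T)$. Put $\mathcal H_t=\sigma(X_t,o_1,\dots,o_t)$. The process is *calibrated* if, for every $t$,
$$P(G=t\mid\mathcal H_t,G\ge t)=\frac{o_t}{1+o_t},\tag{C1}$$
$$E[n(Z_t)\mid\mathcal H_t,G\ge t]=0\quad\text{for all }n\in\mathcal N_t.\tag{C2}$$

**Theorem 1.** *Every model that satisfies Assumptions 1–3 and reproduces $P$ has a calibrated odds process such that, for all $g\le u\le T$ and $f\ge0$,*
$$E\big[f(X_{u+1})\mathbb 1\{G=g\}\big]=E\Big[f(X_{u+1})\,o_g\prod_{t=g+1}^{u}(1+o_t)\,\mathbb 1\{G>u\}\Big].\tag{1}$$
*Conversely, every calibrated odds process arises in this way from such a model. Hence (1) describes the sharp identified set for the joint law of adoption time and untreated outcomes.*

The unknown state space has disappeared. Conditions (C1) and (C2) are linear in the joint law of $(O,o)$, and so is the right side of (1). Therefore $\Theta(P)$ is convex, and the sharp bounds on $\mathrm{ATT}_k$ are the values of two infinite-dimensional linear programs. The programs are joint over cohorts, because one information process must serve all adoption dates.

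If the observed hazards are below one, the observed odds of adoption given $X_t$ are calibrated. So the model cannot be refuted, and the set always contains the answer obtained by sequential adjustment for lagged outcomes. That answer corresponds to a decision maker with no private information.

### 3.2 Finitely many hidden states

Theorem 1 leaves two questions. Can the set be described in finite dimensions? Would it shrink under full completeness, or with finitely many states?

Let $\beta_t(x)$ be the law of $Z_t$ given $X_t=x$ and $G\ge t$, and let $r_t$ be its law given $G\ge t$ alone. Say that $P$ has *finite rank* if $\pi_\infty>0$ and, for each $t$, almost surely in the risk set:

- $\beta_t(X_t)$ lies in a fixed finite-dimensional space of signed measures;
- $c\,r_t\le\beta_t(X_t)\le r_t/c$ for a constant $c\in(0,1]$.

This holds for any finite-state model whose state probabilities given the past are bounded away from zero. Let $\mathcal V_t$ be the smallest such space and $\mathcal C_t$ the set of probability measures in it.

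We summarize a state at date $t$ by a vector $a=(\beta,m,q)$. Here $\beta$ is the law of $Z_t$, $m_u$ is the mean of $Y_u$, and $q_{gu}$ is the mean of $Y_u\mathbb 1\{G=g\}$, for $t\le g\le u\le T$. All are conditional on the state and on $G\ge t$.

Define sets $\mathcal A_t$ backward, starting from a single point $\mathcal A_{T+1}$. A *triple* at date $t$ consists of a hazard $h\in[0,1)$, a law $\kappa$ for $Y_t$, and a measurable continuation $y\mapsto a(y)\in\mathcal A_{t+1}$. Its *value* is the vector with entries
$$
\begin{aligned}
\beta&=h\,\delta_\dagger+(1-h)\int\delta_y\otimes\beta(y)\,\kappa(dy),\\
m_t&=\int y\,\kappa(dy),\qquad m_u=\int m_u(y)\,\kappa(dy)\quad(u>t),\\
q_{tu}&=h\,m_u,\qquad q_{gu}=(1-h)\int q_{gu}(y)\,\kappa(dy)\quad(g>t).
\end{aligned}\tag{2}
$$
A *move* is a triple whose $\beta$ lies in $\mathcal C_t$. Let $\mathcal A_t$ be the closed convex hull of the values of all moves. Finally, let $\Theta^*(P)$ consist of the vectors
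$$\theta_{gk}=E[q_{g,g+k}(X_1)]/\pi_g,$$
where $x\mapsto a(x)\in\mathcal A_1$ is measurable and has first component $\beta_1(x)$.

**Theorem 2.** *Suppose that $P$ has finite rank and outcomes are bounded.*

*(a) $\Theta(P)\subseteq\Theta^*(P)$, and the two sets have the same closure.*

*(b) Suppose also that $X_1$, and each $Y_t$ given $G>t$, has infinite support. Then the vectors $\theta$ generated by complete finite-state models that reproduce $P$ exactly are dense in $\Theta^*(P)$.*

So the bounds cannot be improved by assuming a finite hidden Markov model of unknown size with the standard rank condition. The convex hull at each date is the concavification step of Bayesian persuasion. The state splits the analyst's forecast of $Z_t$ into sharper forecasts, all of which must stay in $\mathcal C_t$. The perturbation behind part (b) is in the spirit of Canay et al. (2013), but it must leave the observed law unchanged at every date.

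## 4 Error bounds

### 4.1 Weights from the donors' future

A *bridge* for date $t$ is a function $v_t(Y_t,\dots,Y_T)$ such that
$$\mathbb 1\{G=t\}-v_t\,\mathbb 1\{G=\infty\}\in\mathcal N_t.$$
Like an ideal synthetic control, a bridge reweights the never-treated to match cohort $t$'s pre-treatment distribution. But it uses only their *later* outcomes, and it may be negative.

Whether a bridge exists is a property of $P$. In a finite-state model, one exists whenever the never-treated futures of the different states have linearly independent laws. To see this, solve $E[v_t\mathbb 1\{G=\infty\}\mid S_t=s,G\ge t]=h_t(s)$ for all $s$.

Fix $g$ and $k$, and put $u=g+k$ and $\psi=Y_u$. Given bridges for all $t\ge g$, let $V_t=1+\sum_{s\ge t}v_s$, with $V_{T+1}=1$. A *surrogate* for $\psi$ is a function $\hat\psi(Y_u,\dots,Y_T)$ such that both $\mathbb 1\{G=\infty\}(\psi-\hat\psi)$ and $\mathbb 1\{G=\infty\}V_{u+1}(\psi-\hat\psi)$ lie in $\mathcal N_u$. The choice $\hat\psi=\psi$ is always allowed.

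**Theorem 3.** *Suppose that Assumptions 1–3 hold.*

*(a) Suppose that nobody adopts at dates $g+1,\dots,g+k$, which is automatic when $k=0$. Take $\mathcal D=\{G>g\}$, let primes denote moments given $\mathcal D$, and put $\lambda=P(\mathcal D)/\pi_g$. If $\mathbb 1\{G=g\}-v(Z_g)\mathbb 1\{G>g\}\in\mathcal N_g$ and $E'[v^2+\psi^2]<\infty$, then*
$$\Big|\theta_{gk}-\theta^{\rm scm}_{gk}-\frac\lambda2E'\big[\mathrm{Cov}'(v,\psi\mid X_g)\big]\Big|\le\frac\lambda2E'\big[\mathrm{sd}'(v\mid X_g)\,\mathrm{sd}'(\psi\mid X_g)\big].$$

*(b) For any adoption pattern, take $\mathcal D=\{G=\infty\}$ and $p=2(k+2)$, with norms computed given $\mathcal D$. Suppose that there are bridges $v_t\in L^p$ for all $t\ge g$, and that $\psi$ and a surrogate $\hat\psi$ lie in $L^2$. Put*
$$\bar v=E_\infty[v_g\mid X_g],\quad \bar\psi=E_\infty[\psi\mid X_g],\quad \Delta_0=\|v_g-\bar v\|_p,\quad \Delta_j=\big\|V_{g+j}-E_\infty[V_{g+j}\mid X_g]\big\|_p .$$
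*Then*
$$|\theta_{gk}-\theta^{\rm scm}_{gk}|\le\frac{\pi_\infty}{\pi_g}\,\|\hat\psi-\bar\psi\|_2\,\Big\{(\|\bar v\|_p+\Delta_0)\prod_{j=1}^{k+1}(1+2\Delta_j)-\|\bar v\|_p\Big\}.$$

Apart from $\theta_{gk}$, every quantity in these bounds is a functional of $P$. The bias is controlled by the product of two forecast errors, one for the outcome and one for the bridges. In part (b), $\Delta_0$ accounts for hidden selection into cohort $g$. The other $\Delta_j$ account for the fact that donors are themselves selected by not adopting later.

### 4.2 Autoregressive model

For binary autoregressions the dynamic problem has a closed-form solution. Suppose that $Y_t\in\{0,1\}$ and $0<P(Y_0=1)<1$. Suppose that the observed odds of adoption at $t$, and $P(Y_t=1\mid X_t,G>t)$, depend on $X_t$ only through $Y_{t-1}=y$. Call them $\bar o_t(y)$ and $\rho_t(y)$, and assume $0<\rho_t(0)<\rho_t(1)<1$. Define $b_t(0)$ and $b_t(1)$ by
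$$\bar o_t(y)=(1-\rho_t(y))\,b_t(0)+\rho_t(y)\,b_t(1),\qquad y=0,1.$$

**Proposition 1.** *If $0\le b_t(0)\le b_t(1)$ for all $t$, then the identified set for each $\theta_{gk}$ is a closed interval. Its lower endpoint is given by (1) with $o_t=\bar o_t(Y_{t-1})$, and its upper endpoint by (1) with $o_t=b_t(Y_t)$. One complete two-state model attains all lower endpoints, and another attains all upper endpoints.*

Weighting on the lagged outcome and weighting on the current outcome thus bracket the truth, for every cohort and horizon. At $k=0$ the interval equals that of Theorem 3(a). This gives the numbers in the introduction. The interval does not depend on $L$, so perfect fit over many lags need not reduce the uncertainty.

### 4.3 Linear factor model

The picture changes when the data look like a factor model. Suppose that, for some constant $M\ge1$, the law $P$ is generated as follows.

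- **(F1)** $Y_t=\phi\cdot\mu_t+\varepsilon_t$ with $\|\mu_t\|\le M$. The $\varepsilon_t$ are independent, mean zero, sub-Gaussian with scale $M$, and independent of $(\phi,G)$.
- **(F2)** $P(G=t\mid\phi)/P(G=\infty\mid\phi)=\exp(\alpha_t+\xi_t\cdot\phi)$, where $\alpha_t=-\infty$ is allowed, $\|\xi_t\|\le M$ and $\sum_te^{\alpha_t}\le M$. Also $E_\infty e^{z\cdot\phi}\le e^{M\|z\|+M\|z\|^2}$ for all $z$.
- **(F3)** There are two disjoint blocks of $K$ periods after $g+k$ and after the last adoption date. On each block, and on the $L$ baseline periods, the average of $\mu_t\mu_t^\top$ is at least $I/M$.

**Theorem 4.** *Under (F1)–(F3), with never-treated donors, every $\theta\in\Theta(P)$ satisfies*
$$|\theta_{gk}-\theta^{\rm scm}_{gk}|\le C\,(1/L+1/K),$$
*where $C$ depends only on $M$ and $k$. The order is exact. For all $L,K,k$ there is such a $P$, with $M=1$, for which two complete models give values of $\theta_{1k}$ that differ by $1/(L+1)+1/(2K+k+1)$.*

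The analyst does not assume (F1)–(F3). The set $\Theta(P)$ still ranges over all hidden dynamics, and it is narrow because of what the data show. The constant does not depend on the number or sizes of the cohorts. In the example behind the last claim, SCM has bias $1/(L+1)$ even when the factor model is true. So for $K$ of order $L$, dropping the factor model costs only a constant multiple of the error that SCM already makes.

## 5 Inference

Let outcomes take finitely many values and let adoption be possible on a known set of dates. Let $\mathcal O$ be the resulting set of records. Fix integers $d_t$, and let $\mathcal P$ be the laws with full support on $\mathcal O$ and $\dim\mathcal V_t\le d_t$ for all $t$. Given the empirical law $\hat P$ of $N$ units, put
$$\epsilon_N=\sqrt{2(|\mathcal O|\log2+\log(1/\alpha))/N},\qquad \hat\Theta=\bigcup\{\Theta(P'):P'\in\mathcal P,\ \|P'-\hat P\|_1\le\epsilon_N\}.$$

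**Theorem 5.** *For every $P\in\mathcal P$ and every $N$, there is an event of probability at least $1-\alpha$ on which $\Theta(P)\subseteq\hat\Theta$. Suppose also that $\dim\mathcal V_t=d_t$ and $\delta_\dagger\notin\mathcal V_t$ for all $t$. Then on the same event, for $N$ large enough, every point of $\hat\Theta$ is within $C(P)\,\epsilon_N$ of $\Theta(P)$.*

The condition $\delta_\dagger\notin\mathcal V_t$ says that a function $v$ as in Theorem 3(a) exists at date $t$. The $d_t$ restrict the rank of the observed law, not the number of hidden states.

## 6 Discussion

The autoregressive and factor models behind synthetic controls are two cases of one model, and its identified set can be described exactly. A perfect pre-treatment fit does not bound the bias in this model. The donors' later outcomes do, because they limit how much the adopters could have known.

Several limits should be kept in mind. Relevance cannot be tested, and it excludes private information that leaves no trace in past outcomes. The explicit bounds require exact bridges, and without them the set in Theorem 1 may be uninformative. Sharpness under full completeness is proved only for finite rank and in the examples of Section 4. Our inference result covers discrete outcomes with a known rank bound, and we do not give an efficient algorithm for it. Bounds based on approximate bridges, and inference for continuous outcomes with few units, remain open.

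## Appendix A: Proofs

### A.1 The identified set

**Proof of Theorem 1.** Given a model, put $o_t=h_t(S_t)/(1-h_t(S_t))$. By Assumption 2, the law of $Z_t$ given $(X_t,S_1,\dots,S_t)$ and $G\ge t$ depends only on $S_t$. Averaging given $\mathcal H_t$ yields (C1) and, by Assumption 3, (C2). Given all states and untreated outcomes, the ratio of the probabilities of $G=g$ and $G>u$ is
$$\frac{h_g\prod_{t<g}(1-h_t)}{\prod_{t\le u}(1-h_t)}=o_g\prod_{t=g+1}^u(1+o_t).$$
This gives (1).

Conversely, take a calibrated odds process. Define a model with state $S_t=(X_t,o_1,\dots,o_t)$, hazard $o_t/(1+o_t)$, and the given law for $S_1$. To make a transition, draw $(Y_t,o_{t+1})$ from its given conditional law given $S_t$ and $G>t$, and append it to the state. At $t=T$ only $Y_T$ is drawn.

Suppose that the model and the given process assign the same sub-probability law to $S_t$ on $\{G\ge t\}$. By (C1) they then agree on $\{G=t\}$ and on $\{G>t\}$. By the choice of transition they agree for $S_{t+1}$ on $\{G\ge t+1\}$. By induction the model reproduces the joint law of $(O,o)$. Assumption 3 is then (C2), and (1) follows from the first part. ∎

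For Theorem 2, call a point of $\mathcal A_t$ with first component $\beta$ a *lift* of $\beta$. Fix a point $a_t^*$ in the relative interior $\operatorname{ri}\mathcal A_t$. Call an $\mathcal A_t$-valued function *interior* if, for some $\eta>0$, all its values lie in $\eta a_t^*+(1-\eta)\mathcal A_t$. This set is a compact subset of $\operatorname{ri}\mathcal A_t$. A move is interior if its continuation is.

**Lemma A.1.** *Under the conditions of Theorem 2(a), there is $C\ge1$ such that:*

*(i) $\mathcal C_t$ is compact, and $\beta\le Cr_t$ for all $\beta\in\mathcal C_t$. If $\beta\in\mathcal V_t$ is a probability measure with $\beta(\dagger)<1$, then almost all of its conditional laws given $Y_t$ lie in $\mathcal C_{t+1}$.*

*(ii) Every $\beta\in\mathcal C_t$ has a lift, which can be chosen measurably. A measurable family in $\mathcal C_t$ that is bounded below by $c\,r_t$ has an interior lift.*

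*(iii) Given two triples with first components $\beta,\beta''$, and $\eta\le1/2$, there is a mixed triple with first component $(1-\eta)\beta+\eta\beta''$. Its value is within $C\eta/(1-h)$ of the value of the first triple.*

*Proof.* (i) By minimality, $\mathcal V_t$ has a basis of measures $\beta_t(x_j)$, with the $x_j$ outside any given null set. These have bounded densities with respect to $r_t$, and finite dimension gives the first claim. The conditional law of $\beta_t(x_j)$ given $Y_t=y$ is $\beta_{t+1}(x_j,y)$, which lies in $\mathcal V_{t+1}$ for almost every $y$. The conditional laws of $\beta$ are linear combinations of these.

(ii) Use backward induction. If $\beta(\dagger)<1$, disintegrate $\beta$ and lift its conditional laws. This gives a move. Such $\beta$ are dense in $\mathcal C_t$, by mixing with $r_t$, and $\mathcal A_t$ is compact. So every $\beta$ has a lift, and the lift of least norm is measurable in $\beta$.

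Now let $\beta\ge c\,r_t$, let $\beta^*$ be the first component of $a_t^*$, and put $\eta=c/(2C)$. Then $\beta=\eta\beta^*+(1-\eta)\beta'$ with $\beta'\in\mathcal C_t$. Lift $\beta'$ to $a'$ and take $\eta a_t^*+(1-\eta)a'$.

(iii) Take $h_\eta=(1-\eta)h+\eta h''$ and
$$(1-h_\eta)\kappa_\eta=(1-\eta)(1-h)\kappa+\eta(1-h'')\kappa''.$$
At each $y$, average the two continuations with the relative densities of the two terms on the right. The second term has share at most $2\eta/(1-h)$ of the total mass. All summaries are bounded, so (2) gives the claim after enlarging $C$. ∎

**Proof of Theorem 2.**

*Step 1: $\Theta(P)\subseteq\Theta^*(P)$.* Take a basis $e_jr_t$ of $\mathcal V_t$, with the $e_j$ bounded and orthonormal in $L^2(r_t)$. For bounded $f$, the function $f-\sum_j\langle f,e_j\rangle e_j$ is null. Apply Assumption 3 to a countable determining class of $f$. It follows that the law of $Z_t$ given $S_t$ and $G\ge t$ is almost surely
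$$\sum_jE[e_j\mid S_t,G\ge t]\,e_jr_t\in\mathcal C_t.$$
Since hazards are below one, this also holds almost surely under the unconditional law of $S_t$.

By Assumption 2, the summary of $S_t$ is the value (2) of the triple formed by its hazard, its law of $Y_t$, and the conditional mean given $(S_t,Y_t)$ of the summary of $S_{t+1}$. By backward induction and convexity, it lies in $\mathcal A_t$. Averaging the summary of $S_1$ given $X_1$ shows that $\theta\in\Theta^*(P)$.

*Step 2: values of interior moves are dense among values of moves.* The conditional laws of $r_t$ given $Y_t$ are averages of laws $\beta_{t+1}(x)$, so they are at least $c\,r_{t+1}$. By Lemma A.1(ii), there is an interior move with first component $r_t$.

Mix any move with this one, using weight $\eta$. The result is a move. Since $\beta\le Cr_t$, the interior continuation receives weight at least $\eta/C$ at every $y$. So the mixed move is interior. Its value converges to the original value as $\eta\to0$.

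*Step 3: finitely many states suffice.* By Step 2, the convex hull of the values of interior moves is dense in $\mathcal A_t$. It therefore contains $\operatorname{ri}\mathcal A_t$, because a convex set and its closure have the same relative interior (Rockafellar, 1970, Theorem 6.3).

A compact set $\mathcal K\subset\operatorname{ri}\mathcal A_t$ lies in the interior, relative to the affine hull of $\mathcal A_t$, of a polytope with vertices in $\operatorname{ri}\mathcal A_t$. So the same is true of the convex hull of the values $a_s$ of finitely many interior moves $s$. Removing a small multiple of the barycenter of the $a_s$, we obtain a measurable representation
$$a=\sum_s\omega_s(a)\,a_s,\qquad\sum_s\omega_s(a)=1,\qquad \inf_{a\in\mathcal K}\min_s\omega_s(a)>0.\tag{3}$$

Now fix a point of $\Theta^*(P)$, given by a function $a(x)$. Mix $a(x)$ with an interior lift of $\beta_1(x)$. This makes it interior, keeps its first component, and changes $\theta$ arbitrarily little.

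Apply (3) to its range. The resulting moves are the states at date 1, and $\omega_s(a(x))$ is the probability of state $s$ given $X_1=x$. The continuations of these finitely many moves take values in one compact subset of $\operatorname{ri}\mathcal A_2$. Applying (3) again gives the states at date 2 and the transition probabilities $\omega_2(s'\mid s,y)$. Continue to date $T$.

Give each state the hazard and outcome law of its move. By (2) and backward induction, the summary of each state is the value of its move. So this model reproduces $P$ and has the intended $\theta$. The law $\beta_s$ of $Z_t$ in each state lies in $\mathcal V_t$, and null functions integrate to zero against all of $\mathcal V_t$. Hence Assumption 3 holds, which proves (a).

*Step 4: completeness.* We perturb the transitions into dates $t=1,\dots,T$ in turn. At date $t$, define $B\omega=\sum_s\omega_s\beta_s\in\mathcal V_t$ for vectors $\omega$ indexed by the states. Let $\zeta_1,\dots,\zeta_J$ be a basis of $\ker B$. Each $\zeta_j$ sums to zero.

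Let $w(X_t)$ be the current vector of probabilities of $S_t$ given $X_t$ and $G\ge t$. By the infinite support condition, there are bounded functions $f_1,\dots,f_J$ of $Y_{t-1}$ that are linearly independent, in the risk set, modulo the span of the coordinates of $w(X_t)$. Replace $\omega_t(\cdot\mid s,y)$ by
$$\omega_t(\cdot\mid s,y)+\eta\sum_jf_j(y)\zeta_j.$$
At $t=1$, use functions of $X_1$ and perturb the initial probabilities instead.

By (3), the new vectors are probabilities for small $\eta>0$. Since $B\zeta_j=0$, no $\beta_s$ changes and the model still reproduces $P$. The vector $\theta$ changes by $O(\eta)$. The state probabilities in the risk set become $w(X_t)+\eta\sum_jf_j\zeta_j$, and later perturbations do not affect them.

Suppose that a vector $\chi$ is almost surely orthogonal to these probabilities. By the choice of the $f_j$, we have $\chi\cdot\zeta_j=0$ for all $j$ and $\chi\cdot w(X_t)=0$. The first fact gives $\chi\cdot\omega=\ell(B\omega)$ for a linear functional $\ell$ on $\mathcal V_t$. Since $Bw(X_t)=\beta_t(X_t)$, the second gives $\ell(\beta_t(X_t))=0$ almost surely. Minimality of $\mathcal V_t$ forces $\ell=0$, so $\chi=0$. The model is complete, which proves (b). ∎

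### A.2 Error bounds

**Proof of Theorem 3.** Take the odds process from Theorem 1.

(a) Let $\Pi=E'[\,\cdot\mid\mathcal H_g]$. Conditions (C1) and (C2) give $o_g=\Pi v$, and $o_t=0$ for $g<t\le u$. Let $\tilde v$ and $\tilde\psi$ be the residuals of $v$ and $\psi$ given $X_g$ and $\mathcal D$. By (1) and the null property,
$$\theta_{gk}=\lambda E'[\psi\,\Pi v],\qquad\theta^{\rm scm}_{gk}=\lambda E'\big[v\,E'[\psi\mid X_g]\big].$$
Hence
$$\theta_{gk}-\theta^{\rm scm}_{gk}=\lambda E'[\tilde\psi\,\Pi\tilde v]=\frac\lambda2E'[\tilde\psi\tilde v]+\frac\lambda2E'[\tilde\psi\,(2\Pi-I)\tilde v].$$
The reflection $2\Pi-I$ preserves second moments given $X_g$. The conditional Cauchy–Schwarz inequality completes the proof. This step is the inequality of Buzano (1974).

(b) Write $E_t=E_\infty[\,\cdot\mid\mathcal H_t]$. For $s\ge t\ge g$, condition (C2) at date $s$ and iterated expectations give
$$P(G=s\mid\mathcal H_t,G\ge t)=E_t[v_s]\;P(G=\infty\mid\mathcal H_t,G\ge t).$$
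The last factor is positive. Hence $E_tv_s\ge0$ and $E_tV_{t+1}\ge1$, and
$$o_t=\frac{E_tv_t}{E_tV_{t+1}},\qquad1+o_t=\frac{E_tV_t}{E_tV_{t+1}}.$$
Put $R_t=E_tV_t/E_{t-1}V_t$. It is nonnegative and $\mathcal H_t$-measurable, and $E_{t-1}R_t=1$. Using (1) with last date $T$,
$$\pi_g\theta_{gk}=\pi_\infty E_\infty\Big[\psi\,E_g[v_g]\prod_{t=g+1}^TR_t\Big].$$

Define
$$\gamma=E_g[v_g]\;R_{g+1}\cdots R_u\;\frac{V_{u+1}}{E_uV_{u+1}}.$$
The first factor is within $\Delta_0$ of $\bar v$ in $L^p$. The $j$th remaining factor is within $2\Delta_j$ of one, because its denominator is at least one. The same holds with $R_{u+1}$ as last factor. There are $k+2$ factors, so expanding the product and applying Hölder's inequality gives
$$\|\gamma-\bar v\|_2\le(\|\bar v\|_p+\Delta_0)\prod_{j=1}^{k+1}(1+2\Delta_j)-\|\bar v\|_p.\tag{4}$$
This also justifies the integrations that follow.

The factors $R_t$ with $t>u+1$ integrate out, and $R_{u+1}$ may be replaced by $V_{u+1}/E_uV_{u+1}$. So $\pi_g\theta_{gk}=\pi_\infty E_\infty[\gamma\psi]$. By (C2) and the surrogate property, $E_u[V_{u+1}(\psi-\hat\psi)]=0$, so we may replace $\psi$ by $\hat\psi$. We also have
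$$E_\infty[\gamma\mid X_g]=\bar v,\qquad E_\infty[\hat\psi\mid X_g]=\bar\psi,\qquad \pi_g\theta^{\rm scm}_{gk}=\pi_\infty E_\infty[\bar v\bar\psi].$$
Therefore
$$\pi_g(\theta_{gk}-\theta^{\rm scm}_{gk})=\pi_\infty E_\infty[(\gamma-\bar v)(\hat\psi-\bar\psi)].$$
The Cauchy–Schwarz inequality and (4) give the bound. ∎

**Proof of Proposition 1.** The lower model has $S_t=Y_{t-1}$, odds $\bar o_t$ and transitions $\rho_t$. The upper model has $S_t=Y_t$, odds $b_t$ and transitions
$$\rho_t^+(y)=\rho_t(y)\,\frac{1+b_t(1)}{1+\bar o_t(y)}.$$
Both reproduce $P$. The odds of $\rho_t^+$ are a constant multiple of those of $\rho_t$, so $\rho^+_t(0)<\rho_t^+(1)$. Hence both models are complete.

Take any model satisfying the assumptions, and put $z_t=P(Y_t=1\mid S_t)$. The function $\mathbb 1\{G=t\}-b_t(Y_t)\mathbb 1\{G>t\}$ is null, so
$$o_t=b_t(0)+z_t\,(b_t(1)-b_t(0)).$$
Write $\beta_t(y)$ for the observed law of $Z_t$ given $Y_{t-1}=y$ and $G\ge t$. Let $\nu$ be any law of $S_t$ under which $Z_t$ has law $\beta_t(y)$, and let $\nu'$ be proportional to $\nu/(1+o_t)$. Then $E_{\nu'}z_t=\rho_t(y)$, and so
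$$\rho_t(y)^2\le E_{\nu'}z_t^2\le\rho_t(y).$$
Under $\nu$, the probability that $Y_t=1$ is $E_{\nu'}[(1+o_t)z_t]/(1+\bar o_t(y))$. Among units that adopt at $t$, it is $E_{\nu'}[o_tz_t]/\bar o_t(y)$. Both are nondecreasing in $E_{\nu'}z_t^2$. At the two extremes they equal their values in the lower and upper models.

First take $\nu$ to be the law of $S_g$ given $Y_{g-1}=y$ and $G\ge g$. This brackets $\theta_{g0}$, because the law of $Y_{g-1}$ in cohort $g$ is observed.

For $t>g$ and any function $f$, the function $\mathbb 1\{G\ge t,Y_{t-1}=y\}\,(f(Z_t)-\int f\,d\beta_t(y))$ lies in $\mathcal N_{t-1}$. By Assumption 3 we may therefore take $\nu$ to be the law of $S_t$ given $S_{t-1}$ and $Y_{t-1}=y$. Averaging over cohort $g$,
$$\rho_t(y)\le P(Y_t=1\mid Y_{t-1}=y,G=g)\le\rho_t^+(y).$$
Both bounds increase in $y$, so induction on $k$ brackets every $\theta_{gk}$. Convexity of $\Theta(P)$ fills in the interval. ∎

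**Proof of Theorem 4.** Constants $C$ depend only on $M$ and $k$. Put $\epsilon=L^{-1/2}+K^{-1/2}$. Let $\hat\phi_0,\hat\phi_1,\hat\phi_2$ be the least squares estimates of $\phi$, using the true factors, from the baseline and from the two blocks. For $\|z\|\le M$, the errors $z\cdot(\hat\phi_j-\phi)$ are mean zero, independent of $(\phi,G)$, and sub-Gaussian with scale at most $C\epsilon$. Define
$$v_t=\frac{\exp(\alpha_t+\xi_t\cdot\hat\phi_1)}{E\exp(\xi_t\cdot(\hat\phi_1-\phi))},\qquad\hat\psi=\mu_u\cdot\hat\phi_2.$$

For each adoption date $t$, we have $E[v_t\mid\phi,X_t,G]=\exp(\alpha_t+\xi_t\cdot\phi)$. So $v_t$ is a bridge, by (F2). The difference $\psi-\hat\psi$ has mean zero and depends only on the noise in period $u$ and in the second block. It is therefore independent of $(X_u,V_{u+1},G)$, so $\hat\psi$ is a surrogate.

Let $c_t=\exp(\alpha_t+\xi_t\cdot\hat\phi_0)$, which is a function of $X_1$. By sub-Gaussianity and (F2), both $v_t$ and $c_t$ are within $Ce^{\alpha_t}\epsilon$ of $\exp(\alpha_t+\xi_t\cdot\phi)$ in $L^p$. Hence
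$$\|v_t-E_\infty[v_t\mid X_g]\|_p\le2\|v_t-c_t\|_p\le Ce^{\alpha_t}\epsilon.$$
It follows that $\Delta_0\le Ce^{\alpha_g}\epsilon$, and that $\Delta_j\le C\epsilon$ for $j\ge1$. Moreover,
$$\|\bar v\|_p\le Ce^{\alpha_g},\qquad\|\hat\psi-\bar\psi\|_2\le\|\mu_u\cdot(\hat\phi_2-\hat\phi_0)\|_2\le C\epsilon,\qquad\frac{\pi_g}{\pi_\infty}\ge\frac{e^{\alpha_g}}{E_\infty e^{-\xi_g\cdot\phi}}\ge\frac{e^{\alpha_g}}C.$$
Theorem 3(b) now gives the bound $C\epsilon^2$.

For the last claim, let $Y_t=\phi+\varepsilon_t$ with standard normal noise, and let $T=2K+k+1$. Half the units never adopt and have $\phi\sim N(0,1)$. The rest adopt at date 1 and have $\phi\sim N(1,1)$. The model with $S_t=X_t$ is complete and gives $\theta_{1k}=L/(L+1)$.

For a second model, keep the donors' law and put $S_t=Y_t+\dots+Y_T$. Give the adopters the donors' law tilted by
$$v=\exp\{S_1/T-(1+1/T)/2\}.$$
This tilt shifts each baseline outcome by 1 and each later outcome by $1+1/T$, and leaves covariances unchanged. So it reproduces $P$ and gives $\theta_{1k}=1+1/T$.

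Assumption 2 holds with odds $o_1=v$, because under the donors' law the deviations of $Y_t,\dots,Y_T$ from their average are independent of $(X_t,S_t)$. Under that law, $S_t$ given $X_t$ is a Gaussian location family, which is complete. Reweighting by the positive function $1+v$ of $S_1$ preserves completeness at date 1. The two values of $\theta_{1k}$ differ by $1/(L+1)+1/T$. ∎

### A.3 Inference

**Proof of Theorem 5.** Hoeffding's inequality and a union bound over subsets of $\mathcal O$ show that $\|\hat P-P\|_1\le\epsilon_N$ with probability at least $1-\alpha$. This gives coverage.

For the second claim, let $P'\in\mathcal P$ with $\epsilon=\|P'-P\|_1$ small. Primes mark objects built from $P'$, and constants depend on $P$. By Theorem 2(a), it suffices to show that every point of $\Theta^*(P')$ is within $C\epsilon$ of $\Theta^*(P)$.

The space $\mathcal V_t$ is the row space of the matrix of joint probabilities of $(X_t,Z_t)$ in the risk set. Its rank cannot drop near $P$ and cannot exceed $d_t$. So the orthogonal projections onto $\mathcal V_t'$ and $\mathcal V_t$ differ by at most $C\epsilon$.

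We show by backward induction that every point of $\mathcal A_t'$ is within $C\epsilon$ of $\mathcal A_t$. By convexity it is enough to treat the value of a move for $P'$. Replace its continuation by the nearest points of $\mathcal A_{t+1}$, which changes its value by at most $C\epsilon$. The new first component $\tilde\beta$ satisfies $\tilde\beta+e\in\mathcal V_t$ for some $e$ of total mass zero and norm at most $C\epsilon$.

Let $\eta$ be a large enough multiple of $\epsilon$. Since $r_t$ has full support,
$$\beta''=r_t+\frac{1-\eta}{\eta}\,e\ \ge\ r_t/2$$
is a probability measure. Moreover,
$$(1-\eta)\tilde\beta+\eta\beta''=(1-\eta)(\tilde\beta+e)+\eta r_t\in\mathcal C_t.$$
The conditional laws of this mixture and of $\tilde\beta$ given $Y_t$ lie in $\mathcal V_{t+1}$. Hence those of $\beta''$ lie in $\mathcal C_{t+1}$. Lift them to form a triple, and mix the two triples using Lemma A.1(iii). The result is a move for $P$.

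Since $\mathcal C_t$ is compact and excludes $\delta_\dagger$, the hazards of both the original and the mixed triple are bounded away from one. So the value has changed by at most $C\epsilon$, which completes the induction.

Finally, take $a'(x)\in\mathcal A_1'$ with first component $\beta_1'(x)$. Its nearest point $\tilde a(x)\in\mathcal A_1$ has first component $\tilde\beta(x)$ within $C\epsilon$ of $\beta_1(x)$. As $\beta_1(x)$ has full support, we can write
$$\beta_1(x)=(1-\eta)\tilde\beta(x)+\eta\beta''(x),\qquad \beta''(x)\in\mathcal C_1,\quad \eta\le C\epsilon.$$
Mixing $\tilde a(x)$ with a lift of $\beta''(x)$ gives a point of $\Theta^*(P)$ within $C\epsilon$ of the given point of $\Theta^*(P')$. Taking $\epsilon\le2\epsilon_N$ completes the proof. ∎
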